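# Strata and distinguished classes in terms of the Weyl group

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be the Weyl group of a connected reductive group $G$ over $\mathbf C$. Write $cl(W)$ for its set of conjugacy classes and $\mathrm{Irr}(W)$ for its set of irreducible representations. Lusztig [L15] constructed a map $\Phi:cl(W)\to\mathrm{Irr}(W)$ whose image $\mathbf S(W)$ indexes the strata of $G$. The nonempty fibres of $\Phi$ are the *strata of $cl(W)$*. The construction uses unipotent classes and the Springer correspondence in all characteristics, although the outcome depends only on the Coxeter group $W$.

In [L22] he showed that the strata are the connected components of an oriented graph on $cl(W)$, and that they are parametrized by the *distinguished* classes of parabolic subgroups of $W$. The edges of the graph are given there by lists. Three problems remain.

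(i) Describe the edges by a single rule, in terms of $W$ alone.

(ii) Do the same for the distinguished classes.

(iii) Do the same for the set $\mathbf S(W)$ and the map $\Phi$.

Problems (i) and (ii) are raised in [L22, 0.1]. An answer to (iii) was conjectured in [L24, 3.3]. We solve (i) and (ii) in 0.3, and prove that conjecture for every Weyl group in 0.5.

**0.2.** Let $V$ be the real reflection representation of $W$, with an invariant inner product. By a *root* we mean a vector $\alpha$ with $(\alpha,\alpha)=2$ whose reflection $s_\alpha$ lies in $W$; no root datum is involved. A parabolic subgroup is a conjugate of a standard one.

Let $[w]$ be the class of $w$, and put $m([w])=m(w)=\dim V^w$. We call $w$ elliptic if $m(w)=0$. In each stratum, $m$ attains its maximum at exactly one class. These classes form a set $CL(W)$, whose elliptic members are the distinguished classes [L22, 0.4(b),(c)].

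Let $t\ge1$ and $p\ge2$ be integers. Put $\eta(i)=1$ if $tp$ divides $i$, and $\eta(i)=0$ otherwise. A pair of roots $(\alpha,\beta)$ is a *cusp of $w$*, of type $(t,p)$, if the following hold.

(a) For all $i\in\mathbf Z$,
$$(\alpha,w^i\alpha)=(\beta,w^i\beta)=2\eta(i)-\eta(i-t)-\eta(i+t),\qquad(\alpha,w^i\beta)=\eta(i-t)-\eta(i).$$

(b) The span of the $w^i\alpha$ meets the span of the $w^i\beta$ only in $0$.

(c) The reflections in the $w^i\alpha$ and $w^i\beta$ generate a parabolic subgroup of $W$, called the *group* of the cusp.

For $t=1$, (a) is the intersection form of the singularity $x^3+y^p$ [P65], which explains the name. It is also the invariant form of the Burau representation on three strands [S84].

**0.3.** The following statements are proved in §1.

(a) *The edges of the graph of [L22, §2] are exactly the pairs $([w],[ws_\alpha])$, where $(\alpha,\beta)$ is a cusp of $w$. Thus the strata of $cl(W)$ are the equivalence classes generated by $[w]\sim[ws_\alpha]$.*

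(b) *We have $[w]\in CL(W)$ if and only if $w$ has no cusp.*

(c) *The class $[w]$ is distinguished if and only if $w$ is elliptic and has no cusp.*

In (a), one edge must be added to the list for $F_4$ in [L22, 2.3]. This does not change the components; see 1.6.

**0.4.** Let $q=v^2$. Let $\mathcal H$ be the Hecke algebra of $W$ over $\mathbf R(v)$, with basis $T_w$ and relations $(T_s-q)(T_s+1)=0$. Let $E_q$ be the $\mathcal H$-module corresponding to $E\in\mathrm{Irr}(W)$. Let $\{E,E'\}$ be the part of the nonabelian Fourier matrix indexed by $\mathrm{Irr}(W)$ [L84]. It is the multiplicity of the principal series character $E$ in the almost character $R_{E'}$.

For $h\in\mathcal H$ define a class function on $W$ by
$$\Psi(h)(y)=\det(q-y,V)^{-1}\sum_{E,E'}\mathrm{tr}(h,E_q)\,\{E,E'\}\,\mathrm{tr}(y,E').$$
Write $\Psi(h)_E$ for the coefficient of $E$ in it. For $C\in cl(W)$, choose $w\in C$ of minimal length $|w|$ and put
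$$\Psi_C=(q-1)^{m(C)}\Psi(T_w)=\sum_E\Psi_{C,E}E,\qquad\delta(C)=(|w|+m(C)-\dim V)/2 .$$
This is the matrix of Lusztig and Yun; see [L24, 1.5].

For $f\in\mathbf R(v)$, the inequalities $f\ge0$ and $f<0$ refer to the values of $f$ at large real $v$. Let $b_E$ be the least degree of a symmetric power of $V$ containing $E$.

**0.5.** In §§2–3 we prove the following for every Weyl group $W$.

(a) *We have $E\in\mathbf S(W)$ if and only if $\Psi_{C,E}\ge0$ for all $C\in cl(W)$.*

(b) *Among the $E\in\mathbf S(W)$ with $\Psi_{C,E}\ne0$, there is exactly one for which $b_E$ is largest. It is $\Phi(C)$.*

(c) *We have $\Psi_{C,\Phi(C)}=q^{\delta(C)}$.*

Together these are Conjecture 3.3 of [L24]. Lusztig established it in rank at most $2$ and, by computer, in types $B_3,F_4,E_6,E_7,E_8$ [L24, 3.4, 3.5]. We use his result for the exceptional types. The new cases are $B_n$ and $D_n$, where we obtain a closed formula for the whole matrix $\Psi$ (see 2.3).

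**0.6.** The statements in 0.3 and 0.5 are uniform, but our proofs use the classification of Weyl groups. The recent paper [L26] describes the shape of a stratum through centralizers of unipotent elements in small characteristic; that description requires the algebraic groups.

The formula in 2.3 starts from the Murnaghan–Nakayama rule of Halverson–Ram and Pfeiffer. We also use the idea, going back to Asai [A84], that the Fourier transform on symbols relates hooks to cohooks. The sequences in 3.1 are the symbols of Lusztig and Spaltenstein [LS85].

**0.7. Notation.** Classes in exceptional types are named as in [C72], and $\phi_d$ is the $d$-th cyclotomic polynomial. References to [L22] use its arXiv version.

As in [L22], a bipartition is a sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ such that $\lambda^+=(\lambda_1,\lambda_3,\dots)$ and $\lambda^-=(\lambda_2,\lambda_4,\dots)$ are partitions. For finitely supported integer sequences put $|\lambda|=\sum\lambda_j$ and $b(\lambda)=\sum(j-1)\lambda_j$.

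We write $\lambda\ge\nu$ if $|\lambda|=|\nu|$ and all partial sums of $\lambda-\nu$ are nonnegative. These partial sums add up to $b(\nu)-b(\lambda)$. For bipartitions, $\lambda\succ\nu$ means that $\lambda_j\ge\nu_j\ge\lambda_{j+2}$ for all $j$. The coefficient of a monomial $z^a$ is denoted by $[z^a]$.

## 1. Proof of 0.3(a), 0.3(b), 0.3(c)

**1.1.** Put $f_p(x)=1+x+\dots+x^{p-1}$. Let $Y_2,Y_3,Y_4,Y_5$ be the types $A_2,D_4,E_6,E_8$.

(a) *A parabolic subgroup $P$ is the group of a cusp of $w$ of type $(t,p)$ if and only if: $p\le5$; $P$ has $t$ irreducible components, all of type $Y_p$, permuted cyclically by $w$; and $w^t$ has characteristic polynomial $f_p^2$ on the span of the roots of each component.*

Let $(\alpha,\beta)$ be a cusp and put $y=w^t$. Let $L$ be the lattice spanned by the $y^i\alpha$ and $y^i\beta$. By 0.2(a), $y^p=1$ on $L$, and $L,wL,\dots,w^{t-1}L$ are mutually orthogonal. If $\zeta^p=1$, the components of $\alpha,\beta$ in the $\zeta$-eigenspace of $y$ have Hermitian Gram matrix
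$$\frac1p\begin{pmatrix}|\zeta-1|^2&\zeta-1\\ \bar\zeta-1&|\zeta-1|^2\end{pmatrix}.$$
This is zero for $\zeta=1$. Condition 0.2(b) says that it is positive definite for all $\zeta\ne1$. This means $|\zeta-1|>1$ for all such $\zeta$, that is, $p\le5$.

So $L$ has rank $2(p-1)$, and $y$ has characteristic polynomial $f_p^2$ on it. Comparison with the orthogonal sum of two lattices $A_{p-1}$ shows that the discriminant of $L$ is
$$p^2\prod_{\zeta\ne1}(1-|\zeta-1|^{-2})=3,\,4,\,3,\,1\qquad(p=2,\,3,\,4,\,5).$$
Since $L$ is integral and generated by vectors of norm $2$, it is the root lattice of type $Y_p$. The reflections in its generators generate its Weyl group. This proves necessity.

Conversely, for $p\le5$ the formulas 0.2(a) with $t=1$ define such a lattice $L$ with an automorphism $y$. The group $\mathrm{Aut}(L)$ is $W(G_2)$, $W(F_4)$, $\pm W(E_6)$ or $W(E_8)$. By [C72] it has just one class with characteristic polynomial $f_p^2$. We can therefore transport $\alpha,\beta$ from this model to a component of $P$. This proves (a).

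For later use, note that when $p=4$ this class lies in $-W(E_6)$. When $p=3$ it lies outside $W(D_4)$.

**1.2.** Let $(\alpha,\beta)$ be a cusp of $w$ of type $(t,p)$.

(a) *The characteristic polynomial of $ws_\alpha$ is obtained from that of $w$ by replacing one factor $f_p(x^t)$ by $x^{t(p-1)}-1$. In particular, $m(ws_\alpha)=m(w)+1$.*

The vectors $y^i\alpha$ span a system $A_{p-1}$, on which $y$ acts as a $p$-cycle and $ys_\alpha$ as a $(p-1)$-cycle. Both $w$ and $ws_\alpha$ permute its $t$ translates cyclically. They agree on the orthogonal complement of these translates. This gives (a).

**1.3.** By 1.1, the group of a cusp of $w$ lies in the pointwise stabilizer $W'$ of $V^w$. Now $W'$ is parabolic, $w$ is elliptic in $W'$, and a subgroup of $W'$ is parabolic in $W'$ exactly when it is parabolic in $W$. Hence the pairs in 0.3(a) arise by parabolic inclusion from those with $w$ elliptic. The edges in [L22, 2.7] are defined in the same way. Also, a cusp lies in a single irreducible factor. For 0.3(a) we may therefore assume that $W$ is irreducible and $w$ is elliptic.

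In type $A$ there are no cusps: only $p=2$ is possible, and a permutation cannot act as $-1$ on a subsystem $A_2$.

In types $B_n,D_n$, regard $w$ as a signed permutation of $e_1,\dots,e_n$. A signed permutation of four letters cannot have characteristic polynomial $\phi_3^2$, so $p=2$. After renumbering and changing signs, one component of $P$ has roots $e_i-e_j$ with $i,j\le3$. Since $w^t$ negates these roots, $w^te_i=-e_i$ for $i\le3$. Orthogonal subsystems $A_2$ involve disjoint sets of coordinates. Hence $e_1,e_2,e_3$ lie in three different negative cycles of length $t$.

Conversely, three such cycles give a parabolic subgroup as in 1.1(a). Multiplication by $s_\alpha$ joins two of them into a positive cycle of length $2t$ and leaves the third unchanged. This is the rule of [L22, 2.1].

**1.4.** Let $W$ be exceptional and $w$ elliptic. In type $G_2$ there is no possible $P$. In type $F_4$ there are two classes of $P$, both of type $A_2$. In type $E_n$ the candidates are $A_2,2A_2,D_4,E_6,E_8$, each unique up to conjugacy when it occurs. Let $V_P$ be the span of the roots of $P$, and let $P^\perp$ be the pointwise stabilizer of $V_P$.

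In $E_6$ no elliptic element has characteristic polynomial divisible by $\phi_4^2$. This excludes $P=2A_2$ and $P=E_6$. In $E_7$ the only such polynomial is $\phi_4^2\phi_2^3$. If $P=2A_2$ occurred there, $w^2$ would fix $V_P^\perp$ pointwise and so lie in $P$. But $w^2=-1$ on $V_P$, and $-1\notin W(2A_2)$.

In each remaining case $w$ lies in a coset $w_1(P\times P^\perp)$, as follows.

- If $P=A_2$ or $E_6$ and $-1\in W$, take $w_1=-1$.
- If $P=A_2$ and $W=E_6$, take for $P$ the arm of the extended diagram containing the affine node, and for $w_1$ the longest element. It is $-1$ on $V_P$ and interchanges the two components of $P^\perp=2A_2$.
- If $P=D_4$, take for $w_1$ a rotation of order $3$ of the extended diagram of $E_6$. On $V_P^\perp$ it is a plane rotation in $E_6$, a cyclic permutation of $P^\perp=3A_1$ in $E_7$, and an outer automorphism of $P^\perp=D_4$ in $E_8$.
- If $P=2A_2$ and $W=E_8$, then $P^\perp=2A_2$. Automorphisms of these two root lattices extend to the unimodular lattice $E_8$ exactly when they agree on the discriminant groups. The outer automorphism group of each lattice is the orthogonal group of its discriminant form, dihedral of order $8$, and $w$ has order $4$ there. So $w$ interchanges the components of $P^\perp$, and $w^2$ acts on $V_P^\perp$ by an element of $-P^\perp$.

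Within the coset, the restrictions of $w$ to $V_P$ and $V_P^\perp$ can be chosen independently.

**1.5.** The table lists all characteristic polynomials on $V_P^\perp$ in these cosets which are prime to $\phi_1$. Each is followed by the pair $[w]\to[ws_\alpha]$ given by 1.2(a). For example, the row $(E_8,A_2)$ comes from the nine classes of $P^\perp=W(E_6)$ without eigenvalue $-1$.

| $W$ | $P$ | polynomial on $V_P^\perp$, and edge |
|---|---|---|
| $F_4$ | $A_2$ | $\phi_2^2$: $4A_1\to3A_1$, $4A_1\to2A_1+\tilde A_1$; $\phi_6$: $D_4\to B_3$, $C_3+A_1\to C_3$ |
| $E_6$ | $A_2$ | $\phi_3\phi_6$: $A_5+A_1\to A_5$ |
| $E_6$ | $D_4$ | $\phi_3$: $3A_2\to2A_2+A_1$ |
| $E_7$ | $A_2$ | $\phi_2^5$: $7A_1\to6A_1$; $\phi_2^3\phi_6$: $D_4+3A_1\to D_4+2A_1$; $\phi_2\phi_6^2$: $D_6(a_2)+A_1\to D_6(a_2)$; $\phi_2\phi_{10}$: $D_6+A_1\to D_6$ |
| $E_7$ | $D_4$ | $\phi_2\phi_6$: $A_5+A_2\to(A_5+A_1)'$ |
| $E_7$ | $E_6$ | $\phi_2$: $2A_3+A_1\to A_3+A_2+A_1$ |
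| $E_8$ | $A_2$ | $\phi_2^6$: $8A_1\to7A_1$; $\phi_2^4\phi_6$: $D_4+4A_1\to D_4+3A_1$; $\phi_2^2\phi_6^2$: $2D_4\to D_6(a_2)+A_1$; $\phi_6^3$: $E_7(a_4)+A_1\to E_7(a_4)$; $\phi_2^2\phi_{10}$: $D_6+2A_1\to D_6+A_1$; $\phi_2^2\phi_4^2$: $2A_3+2A_1\to2A_3+A_1$; $\phi_6\phi_{12}$: $E_7(a_2)+A_1\to E_7(a_2)$; $\phi_{18}$: $E_7+A_1\to E_7$; $\phi_3^2\phi_6$: $A_5+A_2+A_1\to A_5+A_2$ |
| $E_8$ | $2A_2$ | $\phi_4^2$: $2D_4(a_1)\to D_4(a_1)+A_3$; $\phi_{12}$: $D_8(a_1)\to D_7$ |
| $E_8$ | $D_4$ | $\phi_3^2$: $4A_2\to3A_2+A_1$; $\phi_2^2\phi_6$: $A_5+A_2+A_1\to A_5+2A_1$; $\phi_6^2$: $E_6(a_2)+A_2\to E_6(a_2)+A_1$; $\phi_{12}$: $E_6+A_2\to E_6+A_1$ |
| $E_8$ | $E_6$ | $\phi_2^2$: $2A_3+2A_1\to A_3+A_2+2A_1$; $\phi_6$: $D_5(a_1)+A_3\to D_5(a_1)+A_2$ |
| $E_8$ | $E_8$ | $1$: $2A_4\to A_4+A_3$ |

By [C72], the characteristic polynomial determines each class in the table, except in two places.

In $F_4$, the element $ws_\alpha$ fixes $\alpha$. It is the longest element or a Coxeter element of the stabilizer of $\alpha$, which has type $B_3$ or $C_3$. Both kinds of $\alpha$ occur, giving the four pairs shown.

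In $E_7$ there are two classes $A_5+A_1$. By the proof of 1.2(a), our element fixes a vector of norm $6$ which has inner product $3$ with some root. A vector of norm $6$ orthogonal to $E_6$ has inner product $0$ or $\pm2$ with every root. So the class is the one not meeting $W(E_6)$, called $(A_5+A_1)'$ in [L22].

**1.6.** The table agrees with [L22, 2.2–2.6], apart from the additional edge $4A_1\to2A_1+\tilde A_1$ in $F_4$. (In [L22, 2.6], $D_4+A_3$ stands for $D_6(a_2)+A_1$, and $2A_3+2A_2$ is a misprint for $2A_3+2A_1$.) The additional edge lies inside the stratum
$$\{4A_1,\ 3A_1,\ 2A_1+\tilde A_1,\ A_1+\tilde A_1\}.$$
It makes this stratum a square, as the diagram symmetry of $F_4$ requires. This proves 0.3(a).

By [L22, 2.7(a),(b)], with this correction, each stratum is a product of oriented paths. It therefore has exactly one vertex from which no edge starts. Since $m$ increases along edges, this vertex is the class in $CL(W)$. This proves 0.3(b), and 0.3(c) follows.

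## 2. A formula for $\Psi$ in types $B$ and $D$

**2.1.** We begin with two facts valid for any $W$.

(a) *If $C$ contains an elliptic class $C_1$ of a standard parabolic subgroup $W_J$, then $\Psi_C=\mathrm{Ind}_{W_J}^W\Psi_{C_1}$.*

An element $w$ of minimal length in $C_1$ has minimal length in $C$ [GP, §3.1]. The class function $\sum_E\mathrm{tr}(T_w,E_q)E$ is induced from its analogue for $W_J$. The matrix $\{\,,\}$ commutes with induction, by the compatibility of principal series and almost characters with Harish-Chandra induction and restriction. Finally, for $y\in W_J$ the two determinants $\det(q-y)$ differ by the factor $(q-1)^{m(C)}$. This proves (a).

Let $\mathcal H^+=\sum_x\mathbf N[q-1]T_x$. It is closed under multiplication.

(b) *If $h\in\mathcal H^+$ and $\Psi(h)_E<0$, then $\Psi_{C,E}<0$ for some $C$.*

Indeed, modulo commutators each $T_x$ is an $\mathbf N[q-1]$-combination of the $T_w$ with $w$ of minimal length in its class. This follows from the recursion for class polynomials [GP, §8.2].

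**2.2.** Let $W_n$ be the group of signed permutations of $n$ letters. Until 3.7, either $W=W_n$ and $\kappa=1$, or $W$ is its subgroup of type $D_n$ and $\kappa=0$. Put $\tau_j=(-1)^j(1-\kappa)$.

We identify class functions on $W_n$ with symmetric functions of degree $n$ in two alphabets $X_+,X_-$ [M95, I, Appendix B]. The representation $E_\lambda$ attached to a bipartition $\lambda$ becomes $s_\lambda=s_{\lambda^+}[X_+]s_{\lambda^-}[X_-]$. A positive or negative $i$-cycle corresponds to the power sum $\mathsf p_i[X_++X_-]$ or $\mathsf p_i[X_+-X_-]$. Induction becomes multiplication. We write $\Omega=\sum_i\mathsf h_i$ for the sum of the complete symmetric functions.

A tilde denotes induction from $W$ to $W_n$. So the coefficient of $s_\lambda$ in $\tilde\Psi(h)$ is the sum of the $\Psi(h)_E$ over the constituents $E$ of $E_\lambda|_W$.

Let $\mathcal H_n$ be the Hecke algebra of $W_n$, with generators $T_0,\dots,T_{n-1}$, parameter $q^\kappa$ for $T_0$, and parameter $q$ for the others. Then $\mathcal H$ is the span of the $T_x$ with $x\in W$. Put $L_i=T_{i-1}\cdots T_1T_0T_1\cdots T_{i-1}$. Define $\theta_a:\mathcal H_n\to\mathcal H_{n+a}$ by
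$$\theta_a(h)=hL_{n+1}T_{n+1}\cdots T_{n+a-1}\quad(a\ge1),\qquad\theta_0(h)=h\Big(\kappa q^n+(q-1)\sum_{i=1}^nq^{n-i}L_i\Big).$$

**2.3.** Let $k$ be even and let $a=(a_1,\dots,a_k)\in\mathbf N^k$ have sum $n\ge2$. The $a_i$ may be zero and need not decrease. Put
$$h_a=\theta_{a_1}\cdots\theta_{a_k}(1),\qquad a^\circ=(a_1-\tau_1,\dots,a_k-\tau_k,0,0,\dots),$$
where $1\in\mathcal H_0$. We have $h_a\in\mathcal H^+$. (When $\kappa=0$, each $\theta_{a_i}$ contributes exactly one $T_0$, and $k$ is even.)

Put $u=q+q^{-1}$, $K_+(t)=(1-t)^2$ and $K_-(t)=(1-ut+t^2)^{-1}\in\mathbf Z[u][[t]]$. A *pattern* is a sequence $\epsilon\in\{\pm1\}^k$ with sum $0$. Define
$$F_a=\sum_{\epsilon}\,[z^a]\ \prod_{i=1}^kz_i^{\gamma_i}\,\Omega[z_iX_{\epsilon_i}]\prod_{i<j}K_{\epsilon_i\epsilon_j}(z_j/z_i),$$
where $\epsilon$ runs over the patterns and $\gamma_i=\kappa\epsilon_i-1-2\epsilon_i(\epsilon_1+\dots+\epsilon_{i-1})$. Note that $\sum\gamma_i=0$. In 2.4–2.6 we prove:

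(a) $\tilde\Psi(h_a)=q^{b(a^\circ)}F_a$.

When $\kappa=1$ the proof also applies to $n=1$. For the empty sequence we put $F_a=1$.

Let $C$ have negative cycles of lengths $a_1\ge\dots\ge a_k$ and positive cycles of lengths $p_1,\dots,p_l$. In type $B$, append a zero to $a$ if necessary to make $k$ even. Then $h_a=T_w$, where $w$ is the standard element of minimal length with these negative cycles [GP, §3.4]. Its length is $|a|+2b(a^\circ)$.

For the Coxeter class of a group of type $A_r$ we have $\Psi_C=1$. Indeed, there $\{\,,\}$ is the identity matrix, and the only nonzero traces are $(-1)^iq^{r-i}$, on the exterior powers $\Lambda^iV$. So (a) and 2.1(a) give:

(b) *$\tilde\Psi_C=q^{\delta(C)}F_C$, where $F_C=F_a\prod_{i=1}^l\mathsf h_{p_i}[X_++X_-]$.*

**2.4.** Fix an even integer $N$, large compared with $n$ and $k$. Consider the exterior algebra on vectors $e^+_x,e^-_x$ with $x\ge-N$. Put
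$$|\lambda\rangle=e^+_{\lambda^+_1-1+\kappa}\wedge e^+_{\lambda^+_2-2+\kappa}\wedge\dots\wedge e^+_{-N}\wedge e^-_{\lambda^-_1-1}\wedge e^-_{\lambda^-_2-2}\wedge\dots\wedge e^-_{-N}.$$
The two rows of indices, increased by $N$, form the usual symbol of $E_\lambda$. For $h\in\mathcal H_n$ put $\mathrm{ch}(h)=\sum_\lambda\mathrm{tr}(h,(E_\lambda)_q)|\lambda\rangle$. For $a\in\mathbf N$ let $D_a$ be the derivation given by $e^\pm_x\mapsto\pm q^xe^\pm_{x+a}$. Then

(a) $\mathrm{ch}(\theta_a(h))=q^{n+a}D_a\,\mathrm{ch}(h)$.

For $a\ge1$ this restates the rule of [HR96] and [GP, §10.3]. That rule says that the trace of $\theta_a(h)$ on $(E_\lambda)_q$ is
$$\sum_\nu\rho\,(-1)^{j-1}q^{n+a-1+c}\,\mathrm{tr}(h,(E_\nu)_q).$$
Here $\lambda/\nu$ is a connected rim hook with $a$ boxes, $j$ rows and least content $c$. The factor $\rho$ is $q^\kappa$ if the hook lies in $\lambda^+$, and $-1$ if it lies in $\lambda^-$. Adding the hook moves an index $x$ to $x+a$, where $\rho q^{c-1}=\pm q^x$.

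For $a=0$, recall that $L_i$ acts on a standard tableau by $\rho q^{i-1+c}$, where $c$ is the content of the box containing $i$ [GP, §10.1]. The eigenvalue of $D_0$ on $|\emptyset\rangle$ is $\kappa$, and adding a box changes it by $(q-1)\rho q^{c-1}$. This proves (a).

**2.5.** Let $U$ be the involution of the exterior algebra given by $e^\pm_x\mapsto(e^+_x\pm e^-_x)/\sqrt2$.

(a) *For $h\in\mathcal H$, the coefficient of $|\lambda\rangle$ in $2^{\kappa/2}U\,\mathrm{ch}(h)$ is $\sum_E\mathrm{tr}(h,E_q)\{E,E_\lambda|_W\}$.*

Both $U$ and $\{\,,\}$ preserve the multiset of entries of a symbol. Fix this multiset. Let $Z=\{x_0<x_1<\cdots\}$ consist of the entries occurring once, so that $|Z|=2d+\kappa$. A symbol is determined by the $d$-element subset $M\subset Z$ lying in its second row. Put $M_0=\{x_1,x_3,\dots\}$ and
$$\langle M,M'\rangle=|(M\triangle M_0)\cap(M'\triangle M_0)|.$$
By [L84, Ch. 4], the corresponding entry of $\{\,,\}$ is $2^{-d}(-1)^{\langle M,M'\rangle}$ in type $B$. In type $D$ with $d\ge1$ it is $2^{1-d}(-1)^{\langle M,M'\rangle}$. In type $D$ with $d=0$, the matrix is the identity on the two constituents.

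Put the factors of $|\lambda\rangle$ in decreasing order of index, with $e_x^+$ before $e_x^-$. Pairs of entries from $Z$ give $\sum_{x_i\in M}i-\binom d2$ inversions. A repeated entry $x$ gives, with the entries from $Z$, a number of inversions congruent to $d+|\{i:x_i<x\}|$ modulo $2$. So the reordering sign is $(-1)^{|M\cap M_0|}$, up to a sign independent of $M$.

In the reordered basis, each of the $N-d$ factors $e_x^+\wedge e_x^-$ is negated by $U$. The remaining factors contribute $2^{-|Z|/2}(-1)^{|M\cap M'|}$. In the original basis the matrix entry of $U$ is therefore
$$2^{-|Z|/2}(-1)^{d+|M\cap M'|+|M\cap M_0|+|M'\cap M_0|}=2^{-|Z|/2}(-1)^{\langle M,M'\rangle}.$$
This proves (a), since in type $D$ with $d\ge1$ the subsets $M$ and $Z-M$ give the same representation of $W$.

**2.6.** Identify a wedge with $N+c_+$ factors $e^+$ followed by $N+c_-$ factors $e^-$ with a product of two Schur functions, as in 2.4. The vectors $|\lambda\rangle$ have charges $(c_+,c_-)=(\kappa,0)$.

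We use the boson–fermion correspondence [K90, 14.10]. For one family $e_x$, at charge $c$, the operators $\sum z^xe_x\wedge$ and $\sum z^{-x}\partial/\partial e_x$ become
$$f\mapsto z^c\,\Omega[zX]f[X-z^{-1}],\qquad f\mapsto z^{1-c}\,\Omega[-zX]f[X+z^{-1}].$$
The derivation $UD_aU$ sends $e_x^\pm$ to $q^xe^\mp_{x+a}$. Hence it is $[z^a](\Gamma_+(z)+\Gamma_-(z))$, where $\Gamma_\epsilon(z)$ raises $c_\epsilon$, lowers $c_{-\epsilon}$, and acts by
$$\Gamma_\epsilon(z)f=\pm z^{c_\epsilon}(z/q)^{1-c_{-\epsilon}}\,\Omega[z(X_\epsilon-q^{-1}X_{-\epsilon})]\;f\big|_{X_\epsilon\to X_\epsilon-1/z,\ X_{-\epsilon}\to X_{-\epsilon}+q/z}.$$
The sign is $(-1)^c$ for a step between $c_+=c$ and $c_+=c+1$, in either direction.

The vector $2^{\kappa/2}U|\emptyset\rangle$ is $|\emptyset\rangle$, plus a vector with $c_+=0$ when $\kappa=1$. Since $k$ is even, the latter does not contribute to the charge $(\kappa,0)$ after $k$ steps. We must therefore sum $\Gamma_{\epsilon_1}(z_1)\cdots\Gamma_{\epsilon_k}(z_k)1$ over the patterns $\epsilon$. The signs cancel, because $c_+$ returns to its initial value.

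When $\Gamma_{\epsilon_i}$ is applied, $c_+-c_-=\kappa-2(\epsilon_1+\dots+\epsilon_i)$. So its monomial factor is $z_i^{\gamma_i}q^{(\kappa-1-\gamma_i)/2}$. For $i<j$, its substitution multiplies the factor $\Omega$ of $\Gamma_{\epsilon_j}$ by $\Omega[-2z_j/z_i]$ if $\epsilon_i=\epsilon_j$, and by $\Omega[(q+q^{-1})z_j/z_i]$ otherwise. These are the factors $K_\pm(z_j/z_i)$.

It remains to divide by $\det(q-y)$. This divides $\mathsf p_i[X_+\pm X_-]$ by $q^i\mp1$. So it replaces $X_\epsilon-q^{-1}X_{-\epsilon}$ by $q^{-1}X_\epsilon$, which gives a factor $q^{-n}$ in degree $n$. Including the factors from 2.4(a), the total exponent of $q$ is
$$\sum_iia_i+k(\kappa-1)/2-n=b(a^\circ).$$
This proves 2.3(a).

## 3. Proof of 0.5(a), 0.5(b), 0.5(c)

**3.1.** For a bipartition $\lambda$ put $\sigma_j(\lambda)=\lambda_j+\tau_j-2j$. The terms with $j$ odd form the *row $+$*, and the others form the *row $-$*. Terms in the same row differ by at least $4$. Call $\lambda$ *sorted* if $\sigma_1\ge\sigma_2\ge\cdots$.

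Define $\bar\lambda$ by requiring that $\sigma(\bar\lambda)$ be the decreasing rearrangement of $\sigma(\lambda)$. Among any three terms two lie in the same row, so $\bar\lambda$ is a sorted bipartition. If $\lambda_j=0$ for $j>k$, only the first $k$ terms are rearranged. In particular, $|\bar\lambda|=|\lambda|$.

(a) *If $\lambda\succ\nu$, then $\bar\lambda\succ\bar\nu$.*

The hypothesis says that $\sigma_j(\lambda)\ge\sigma_j(\nu)\ge\sigma_{j+2}(\lambda)+4$. Decreasing rearrangement preserves termwise inequalities. After two terms are deleted from a sequence, its $j$-th largest term is at least the former $(j+2)$-th largest. This proves (a).

**3.2.** We recall $\mathbf S(W)$ and $\Phi$ from [L15, §§3–4]; the description combines [L12, 1.4] with [LS85].

The set $\mathbf S(W)$ consists of the constituents $E$ of $E_\lambda|_W$ with $\lambda$ sorted, and for these $b_E=b(\lambda)$. The sorted bipartitions are those of excess $(2,2)$ in type $B$ and of excess $(0,4)$ in type $D$.

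Given $C$, attach to each negative cycle of length $a$ the block $(a)$. Attach to each positive cycle of length $p$ the block $(p',p-p')$, where
$$p'=\begin{cases}p/2&\text{if $C$ has a negative cycle of length }p/2,\\ \lceil p/2\rceil-1&\text{otherwise.}\end{cases}$$
Concatenate the blocks in decreasing order of their mean values, subtract $\tau_j$ from the $j$-th term, and append zeros. The result is a sorted bipartition $\lambda_C$, and $\Phi(C)$ is a constituent of $E_{\lambda_C}|_W$.

This restriction is irreducible unless $C$ is *split*, meaning that $W$ has type $D$ and all cycles are positive of even length.

**3.3.** Write $F_{a,\lambda}$ and $F_{C,\lambda}$ for the coefficients of $s_\lambda$ in $F_a$ and $F_C$. By the Cauchy formula, the coefficient of $s_\lambda$ in $\prod_i\Omega[z_iX_{\epsilon_i}]$ is
$$s_{\lambda^+}(z_i:\epsilon_i=1)\;s_{\lambda^-}(z_i:\epsilon_i=-1).$$
Hence $F_{a,\lambda}=0$ unless $\lambda_j=0$ for $j>k$. Assume for the moment that this condition holds.

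Put $\pi(i)=2j-1$ if $\epsilon_i$ is the $j$-th term equal to $1$, and $\pi(i)=2j$ if it is the $j$-th term equal to $-1$. The leading monomial of the product above is $\prod z_i^{\lambda_{\pi(i)}}$. The definition of $\gamma_i$ gives $\lambda_{\pi(i)}+\gamma_i=\sigma_{\pi(i)}(\lambda)+2i$.

Put $t_j=z_{j+1}/z_j$. Let $G_\epsilon\in\mathbf Z[u][[t_1,\dots,t_{k-1}]]$ be the product of the two Schur functions, divided by its leading monomial and multiplied by $\prod_{i<j}K_{\epsilon_i\epsilon_j}(z_j/z_i)$. Then

(a) $F_{a,\lambda}=\sum_\epsilon[t^{c(\epsilon)}]G_\epsilon$, *where* $c_j(\epsilon)=\sum_{i\le j}(\sigma_{\pi(i)}(\lambda)+2i-a_i)$.

Call $\epsilon$ *sorting* if $\sigma_{\pi(1)}\ge\dots\ge\sigma_{\pi(k)}$. Put $c_j=\sum_{i\le j}(\bar\lambda_i-a^\circ_i)$. We have $c_j(\epsilon)\le c_j$, with equality for all $j$ exactly when $\epsilon$ is sorting. We deduce, for any $\lambda$:

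(b) *$F_{a,\lambda}=0$ unless $\bar\lambda\ge a^\circ$. If $\bar\lambda\ge a^\circ$, then $F_{a,\lambda}$ is a polynomial in $u$ of degree at most $e=b(a^\circ)-b(\bar\lambda)$. Its coefficient at $u^e$ is nonnegative, and is positive if $\lambda$ is sorted.*

The first claim follows from (a). In each monomial of $G_\epsilon$ the degree in $u$ is at most the total degree in the $t_j$. The monomials for which equality holds add up to
$$\prod_{j:\ \epsilon_j\ne\epsilon_{j+1}}(1-ut_j)^{-1}.$$
Since $\sum c_j=e$, the coefficient at $u^e$ counts the sorting patterns with $\epsilon_j\ne\epsilon_{j+1}$ whenever $c_j>0$. If $\lambda$ is sorted and $\lambda\ge a^\circ$, then $\lambda_j=0$ for $j>k$, and $(1,-1,1,-1,\dots)$ is such a pattern. This proves (b).

**3.4.** We show:

(a) *If $E\notin\mathbf S(W)$, then $\Psi_{C,E}<0$ for some $C$.*

In type $D$ a bipartition with $\lambda^+=\lambda^-$ is sorted. So $E=E_\lambda|_W$ for some $\lambda$. In type $B$, choose an even $k$ with $\lambda_j=0$ for $j\ge k$. In type $D$, choose the least even $k$ with $\lambda_j=0$ for $j>k$.

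Put $\mu_j=\bar\lambda_j+\tau_j$ for $j\le k$. Then $\mu_j\ge0$. This is clear in type $B$. In type $D$ it suffices to see that $\bar\lambda_{k-1}\ne0$. Otherwise the least possible value $1-2k$ would occur twice among $\sigma_1,\dots,\sigma_k$, forcing $\lambda_{k-1}=\lambda_k=0$.

Call a value among $\sigma_1(\lambda),\dots,\sigma_k(\lambda)$ *single* or *double* according as it occurs in one row or in both. Suppose that the single values, in decreasing order, alternate between the rows. By ordering the two copies of each double value suitably, we get an alternating sorting pattern. If it begins with $1$, then $\lambda$ is sorted. In type $B$ it cannot begin with $-1$, since $\sigma_k$ is strictly the smallest term. If it begins with $-1$ in type $D$, then interchanging $\lambda^+$ and $\lambda^-$ gives a sorted bipartition. In each case $E\in\mathbf S(W)$, a contradiction.

So two consecutive single values lie in the same row. Let their positions in $\sigma(\bar\lambda)$ be $i$ and $i+2r+1$, with $r\ge0$ double values between them. Put $J=\{i,i+2,\dots,i+2r\}$. For $j\in J$, the values in positions $j$ and $j+1$ are distinct and occur in a common row. Hence

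(b) $\sigma_j(\bar\lambda)-\sigma_{j+1}(\bar\lambda)\ge4$, *that is,* $\mu_j\ge\mu_{j+1}+2$.

Obtain $a$ from $\mu$ by moving one unit from position $j$ to position $j+1$ for each $j\in J$. By (b), $a\in\mathbf N^k$. We have $c_j=1$ for $j\in J$, and $c_j=0$ otherwise.

Only sorting patterns contribute to 3.3(a). Indeed, suppose $c_j(\epsilon)<c_j$. If $j\notin J$, then $c_j(\epsilon)<0$. If $j\in J$, then (b) gives $c_j(\epsilon)\le c_j-4<0$.

Let $\epsilon$ be sorting, and set $t_j=0$ for $j\notin J$. No two elements of $J$ are adjacent, so $G_\epsilon$ becomes $\prod_{j\in J}g_j(t_j)$, where
$$g_j(t)=\begin{cases}(1-ut+t^2)^{-1}&\text{if }\epsilon_j\ne\epsilon_{j+1},\\ (1-t)^2(1+t+\dots+t^{\lambda_{\pi(j)}-\lambda_{\pi(j+1)}})&\text{if }\epsilon_j=\epsilon_{j+1}.\end{cases}$$
The coefficient of $t$ is $u$ in the first case, and $-1$ or $-2$ in the second.

Since $\epsilon_i=\epsilon_{i+2r+1}$, the sign stays the same at an odd number of the $2r+1$ steps between these positions. It changes inside every double value. So the second case occurs for an odd number of $j\in J$. Every sorting pattern therefore contributes a negative integer times a power of $u$, and $F_{a,\lambda}<0$. Now (a) follows from 2.3(a) and 2.1(b).

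**3.5.** Let $C,a,p_1,\dots,p_l$ be as in 2.3(b). We show:

(a) *If $\lambda$ is sorted, then $F_{C,\lambda}\ge0$.*

By the Pieri rule, $F_{C,\lambda}$ is the sum of the $F_{a,\nu}$ over all chains
$$\lambda=\lambda^0\succ\lambda^1\succ\dots\succ\lambda^l=\nu,\qquad|\lambda^{i-1}|-|\lambda^i|=p_i .$$
Only chains with $\bar\nu\ge a^\circ$ contribute. If there are any, choose one for which $e=b(a^\circ)-b(\bar\nu)$ is largest. By 3.3(b), all terms of the sum have degree at most $e$ and a nonnegative coefficient at $u^e$. By 3.1(a), sorting each member of the chosen chain gives a chain from $\lambda$ to $\bar\nu$. Its term has a positive coefficient at $u^e$. This proves (a).

**3.6.** We show:

(a) *If $F_{C,\lambda}\ne0$, then $\bar\lambda\ge\lambda_C$. Moreover, $F_{C,\lambda_C}=1$.*

We use induction on $l$. If $l=0$, then $\lambda_C=a^\circ$ and the first claim is in 3.3(b). The terms $\sigma_j(a^\circ)=a_j-2j$, $j\le k$, decrease strictly. So there is just one sorting pattern, and $F_{a,a^\circ}=1$.

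Now let $C'$ be obtained from $C$ by deleting a positive cycle of length $p$. Then
$$F_{C,\lambda}=\sum_{\lambda\succ\lambda',\ |\lambda'|=|\lambda|-p}F_{C',\lambda'},$$
and by induction only terms with $\overline{\lambda'}\ge\lambda_{C'}$ occur.

Put $\xi=\lambda_C$ and $\nu=\lambda_{C'}$. Let the deleted block occupy positions $i+1,i+2$. Then
$$\xi_j=\nu_j\quad(j\le i),\qquad\xi_{j+2}=\nu_j\quad(j>i).$$
If $p'=p/2$, we place this block immediately before a block $(p/2)$, so that also $\xi_{i+1}=\nu_{i+1}$. If $i\ge1$, the ordering of the blocks gives $\sigma_i(\xi)>\sigma_{i+1}(\xi)$.

Suppose that $\lambda\succ\lambda'$ and $\overline{\lambda'}\ge\nu$. By 3.1(a), $\bar\lambda\succ\overline{\lambda'}$. Hence, for all $j$,
$$\sum_{h\le j}\bar\lambda_h\ge\sum_{h\le j}\nu_h,\qquad\sum_{h>j+2}\bar\lambda_h\le\sum_{h>j}\nu_h .$$
Put $d_j=\sum_{h\le j}(\bar\lambda_h-\xi_h)$. These inequalities give $d_j\ge0$ for $j\ne i+1$, and also for $j=i+1$ if $p'=p/2$. In the other case $\sigma_{i+1}(\xi)-\sigma_{i+2}(\xi)\in\{0,1\}$. Since $\bar\lambda$ is sorted, we get $2d_{i+1}-d_i-d_{i+2}\ge-1$, and so $d_{i+1}\ge0$. Thus $\bar\lambda\ge\xi$, which is the first claim.

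Now take $\lambda=\xi$. For $j\le i$ we have $\overline{\lambda'}_j\le\xi_j=\nu_j$, and $\overline{\lambda'}\ge\nu$ forces equality. So the $i$ largest terms of $\sigma(\lambda')$ are $\sigma_1(\xi),\dots,\sigma_i(\xi)$. They occupy the first $i$ positions, because $\sigma_j(\lambda')\le\sigma_j(\xi)<\sigma_i(\xi)$ for $j>i$. Since $\lambda'_j\le\xi_j$, it follows that $\lambda'_j=\nu_j$ for $j\le i$.

For $j>i$ we have $\lambda'_j\ge\xi_{j+2}=\nu_j$. As $|\lambda'|=|\nu|$, we conclude that $\lambda'=\nu$. Finally $\xi\succ\nu$, so $F_{C,\xi}=F_{C',\nu}=1$. This proves (a).

**3.7.** We now prove 0.5. The objects $\Psi$, $\Phi$ and $\mathbf S(W)$ are compatible with products, and $\Psi_{\{1\},E}=\dim E$ by 2.1(a). So we may assume that $W$ is irreducible.

The exceptional types are covered by [L24, 3.4, 3.5]. In type $A$, the function $\Psi_C$ is the permutation character on the cosets of the Young subgroup given by the cycle type of $C$. The result is then Young's rule.

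In type $B$, statement 0.5(a) follows from 2.3(b), 3.4(a) and 3.5(a). Statements 0.5(b),(c) follow from 3.6(a), since $\lambda\ge\lambda_C$ and $\lambda\ne\lambda_C$ imply $b(\lambda)<b(\lambda_C)$.

The same argument applies in type $D$, once we account for restrictions $E_\lambda|_W=E'\oplus E''$. If $C$ is not split, the diagram automorphism gives
$$\Psi_{C,E'}=\Psi_{C,E''}=q^{\delta(C)}F_{C,\lambda}/2,$$
and $E_{\lambda_C}|_W$ is irreducible. So nothing changes.

If $C$ is split, it contains a Coxeter element of a parabolic subgroup $W_J$ with all factors of type $A$. Then $\Psi_C=\mathrm{Ind}_{W_J}^W1$ has coefficients in $\mathbf N$. By 3.6(a), exactly one constituent of $E_{\lambda_C}|_W$ occurs in it, with multiplicity $1$. Here $\Phi(C)$ is the Springer representation attached to a regular unipotent element of the Levi subgroup of type $J$. It occurs in $\mathrm{Ind}_{W_J}^W1$ by the induction theorem [L04], so it is that constituent. This completes the proof of 0.5.

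## 4. Complements

**4.1.** By 2.1(b), elements of minimal length are not needed to describe $\mathbf S(W)$:

(a) *$E\in\mathbf S(W)$ if and only if the trace function $h\mapsto\Psi(h)_E$ is $\ge0$ on every $T_x$, $x\in W$.*

**4.2.** We illustrate 3.4. In type $B_3$ take $\lambda=(0,3,0,\dots)$. Then $\mu=(1,2,0,0)$, $J=\{2\}$ and $a=(1,1,1,0)$. We get $\Psi_{[-1],E_\lambda}=-2q^3$, which is the one negative entry of the matrix computed in [L24, 6.1].

In type $D_4$ take $\lambda=(2,1,0,1,0,\dots)$, so that $E=\Lambda^2V$. Then $a=(1,1,1,1)$ and $\Psi_{[-1],E}=-2q^4$.

**4.3.** Neither 0.2(b) nor 0.2(c) can be omitted from the definition of a cusp. Without 0.2(c), the distinguished element $-1$ of $W(G_2)$ would have a cusp. Without 0.2(b), the type $(1,6)$ would occur in $E_8$. It would join $A_5+A_2+A_1$ to $A_4+A_2+A_1$, and these lie in different strata.

## References

[A84] T. Asai, *Unipotent class functions of split special orthogonal groups $SO^+_{2n}$ over finite fields*, Comm. Algebra 12 (1984).

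[C72] R. W. Carter, *Conjugacy classes in the Weyl group*, Compositio Math. 25 (1972), 1–59.

[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Clarendon Press, Oxford, 2000.

[HR96] T. Halverson and A. Ram, *Murnaghan–Nakayama rules for characters of Iwahori–Hecke algebras of classical type*, Trans. Amer. Math. Soc. 348 (1996).

[K90] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge Univ. Press, 1990.

[L84] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. of Math. Studies 107, 1984.

[L04] G. Lusztig, *An induction theorem for Springer's representations*, Adv. Stud. Pure Math. 40 (2004).

[L12] G. Lusztig, *From conjugacy classes in the Weyl group to unipotent classes, II*, Represent. Theory 16 (2012); arXiv:1104.0196.

[L15] G. Lusztig, *On conjugacy classes in a reductive group*, Progr. Math. 312 (2015), 333–363.

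[L22] G. Lusztig, *Distinguished strata in a reductive group*, Represent. Theory 26 (2022), 698–713; arXiv:2107.01666.

[L24] G. Lusztig, *From classes in the Weyl group to strata*, arXiv:2408.09584.

[L26] G. Lusztig, *Strata of Weyl groups*, arXiv:2602.21870.

[LS85] G. Lusztig and N. Spaltenstein, *On the generalized Springer correspondence for classical groups*, Adv. Stud. Pure Math. 6 (1985).

[M95] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford Univ. Press, 1995.

[P65] F. Pham, *Formules de Picard–Lefschetz généralisées et ramification des intégrales*, Bull. Soc. Math. France 93 (1965).

[S84] C. C. Squier, *The Burau representation is unitary*, Proc. Amer. Math. Soc. 90 (1984).
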